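\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\graph}[1]{\ensuremath{\theta_{(4k+#1)}}-graph}

\title{Asymptotically Optimal Local Routing on Theta-Graphs,\\ With and Without Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local routing on $\theta$-graphs with $m\ge7$ cones of aperture $\theta=2\pi/m$. We give the first competitive local routing algorithm for these graphs in the presence of line segment obstacles, solving a problem of Bose and van Renssen. Between vertices that see each other, its ratio is $1/(1-2\sin(\theta/2))$, the classical bound for routing without obstacles. At the cost of an additive $\varepsilon$ in the ratio, the message carries only one vertex and $O(\log\Delta)$ bits, where $\Delta$ is the spread of the point set. For integer coordinates this is a constant number of words.

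Next, we show that no deterministic local algorithm has ratio less than $1+2\sin(\theta/2)$, even without obstacles. Hence the optimal ratio is $1+\theta+O(\theta^2)$ in both settings. For large odd $m$, this separates local routing from shortest paths.

Finally, we go one order further for even $m$. With $4k+4$ cones, the optimal ratio is $1+\theta+\theta^2/2+O(\theta^3)$ in both settings. With $4k+2$ cones and no obstacles, it is $1+\theta+O(\theta^3)$. The standard $\theta$-routing algorithm does not attain this, so it is not the best local algorithm on these graphs.
\end{abstract}

\section{Introduction}
The $\theta_m$-graph of a point set, due to Clarkson~\cite{Cl87} and Keil~\cite{Keil88}, joins each vertex to a closest vertex in each of $m$ cones of aperture $\theta=2\pi/m$. Throughout, we write $\sigma=2\sin(\theta/2)$. The graph contains short paths, and these can be found locally: \emph{$\theta$-routing} repeatedly takes the edge in the cone that contains the destination. Ruppert and Seidel~\cite{RS91} proved that for $m\ge7$ the route is at most $1/(1-\sigma)$ times as long as the Euclidean distance.

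Bose, De Carufel, Morin, van Renssen, and Verdonschot~\cite{BCMRV} refined these bounds according to the residue of $m$ modulo 4. In particular, they proved that the spanning ratio of the \graph{2} is exactly $1+\sigma$. Their proof builds the path from both of its ends, so it does not give a local algorithm. They asked whether $\theta$-routing is the best routing algorithm on $\theta$-graphs. Bose, Fagerberg, van Renssen, and Verdonschot~\cite{BFRV15} found optimal algorithms for six cones and asked for the same with $4k+2$ cones.

Much less is known when edges must avoid line segment obstacles, called \emph{constraints}. Bose and van Renssen~\cite{BR} showed that the spanning bounds of~\cite{BCMRV} remain valid. However, $\theta$-routing fails: one step can take the message to a vertex from which the destination is hidden, and the relevant cone may have no edge. They named competitive local routing between visible vertices as a major open problem. It has been solved for $m=6$~\cite{BFRV17}, where the graph is a union of two plane graphs. The restriction to visible pairs is natural, since the same paper shows that no deterministic 1-local algorithm is $o(\sqrt n)$-competitive on all pairs for $m=6$. Other algorithms for obstacles guarantee delivery but not a competitive ratio~\cite{BKRV}, or use precomputed tables on the visibility graph~\cite{Ban}.

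In this paper, we solve the problem for every $m\ge7$. The message carries an obstacle-free path to the destination, which we call its \emph{tether}. Each vertex can verify a shortcut of the tether that pays for the next edge (see Section~\ref{sec:tether}). Keeping the tether away from the obstacles allows us to store it with a constant number of bits per distance scale (see Section~\ref{sec:header}). We then sharpen the analysis for $4k+4$ cones (see Section~\ref{sec:four}), give an algorithm that beats $\theta$-routing for $4k+2$ cones (see Section~\ref{sec:two}), and prove lower bounds (see Section~\ref{sec:lower}). Table~\ref{tab} lists the results. Upper and lower bounds agree up to the lower-order terms shown; we do not obtain exact optimal ratios.

Several ingredients have precedents. Lemma~\ref{lem:step} is the inequality behind the bound of~\cite{RS91}. Maintaining an empty region between the route and the source--destination segment is the idea of Chew~\cite{Chew89} and of~\cite{BFRV15,BFRV17}. Lemma~\ref{lem:cell} plays the role of the convex chain lemma used in~\cite{BR,BFRV17}. Our clearance invariant is the John condition from analysis~\cite{John}. As in~\cite{BFRV15}, our lower bound uses instances that look alike from the source.

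\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|}
\hline
$m$ & Lower bound & Without constraints & With constraints\\
\hline\hline
$4k+2$ & $1+\sigma$~\cite{BCMRV} & $1+\sigma+O(\theta^3)$ & $1/(1-\sigma)$\\
\hline
$4k+4$ & $1+\theta+\frac{\theta^2}{2}$~\cite{BCMRV} & $1+\theta+\frac{\theta^2}{2}+O(\theta^3)$~\cite{BCMRV} & $1+\theta+\frac{\theta^2}{2}+O(\theta^3)$\\
\hline
odd & $1+\sigma$ & $1+\theta+\frac{3\theta^2}{4}+O(\theta^3)$~\cite{BCMRV} & $1/(1-\sigma)$\\
\hline
\end{tabular}
\caption{Local routing ratios for $m\ge7$. The lower bounds hold in both settings. Entries without a citation are new.}
\label{tab}
\end{table}

\section{Preliminaries}
Let $P$ be a finite set of vertices in the plane, and let $S$ be a set of non-crossing segments between vertices, the constraints. An \emph{obstacle} is a vertex or a point of a constraint. Two vertices \emph{see} each other if no constraint properly crosses the segment between them. The \emph{spread} $\Delta$ is the ratio of the largest to the smallest distance in $P$.

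We fix a partition of the plane into $m\ge7$ cones of aperture $\theta$, and translate it to every vertex. Note that $\sigma<1$. For a vector $x$, let $N(x)$ be the length of its projection onto the bisector of its cone. The set $\{N\le1\}$ is a regular $m$-gon. Hence $N$ is convex, and $\cos(\theta/2)|x|\le N(x)\le|x|$.

The constraints incident to a vertex $u$ split its cones into closed \emph{subcones}. In the \emph{constrained $\theta_m$-graph}, each subcone $K$ of $u$ contributes an edge from $u$ to the visible vertex $v_K\in K$ that minimizes $N(v_K-u)$, if there is one. Edges can be used in both directions. For $S=\emptyset$ this is the $\theta_m$-graph. The \emph{canonical triangle} $T_{uv}$ consists of the points $x$ in the cone of $u$ containing $v$ that satisfy $N(x-u)\le N(v-u)$. Its side opposite $u$ is its \emph{wall}. As in~\cite{BCMRV,BR}, we assume that no three vertices are collinear, and that no line through two vertices is parallel to a cone boundary or to a wall.

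A message travels from a source $s$ to a destination $t$ that sees $s$. A \emph{1-local} algorithm chooses the next edge using only $s$, $t$, the current vertex, its neighbours, its incident constraints, and a \emph{header} carried by the message. Its \emph{ratio} is the supremum of the length of the route divided by $|st|$. All our algorithms are deterministic. The $\theta$-routing algorithm moves to $t$ if $t$ is a neighbour, and otherwise to the closest vertex in the cone containing $t$.

Call a convex, positively homogeneous function $G$ on $\mathbb R^2$ \emph{admissible} if
\begin{equation}\label{eq:adm}
|v|+G(x-v)\le G(x)
\end{equation}
whenever $v$ and $x$ lie in a common cone and $N(v)=N(x)$. Taking $v=x$ shows that $G(x)\ge|x|$. The \emph{$G$-length} of a polygonal path is the sum of $G$ over its directed segments. Replacing a subpath by a straight segment never increases it.

\section{Some Geometric Lemmas}
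We start with the basic admissible function.

\begin{lemma}\label{lem:step}
The function $G_0(x)=|x|/(1-\sigma)$ is admissible.
\end{lemma}
\begin{proof}
Scale so that the wall containing $v$ and $x$ has its ends on the unit circle. It then has length $\sigma$. Let $c$ be an end such that $x$ lies between $v$ and $c$. Since $|x|\ge1-|xc|$, we get $|x|-|vx|\ge1-|vc|\ge1-\sigma\ge(1-\sigma)|v|$.
\end{proof}

Next, we describe what a vertex sees in front of its neighbours. Let $A^+$ be a cone of $u$ or the union of two adjacent cones. Let $A$ be one of the closed wedges into which the constraints incident to $u$ cut $A^+$. Let $R$ be the minimum of $N(v-u)$ over the vertices $v\in A$ that see $u$, or $\infty$ if there are none. A vertex attaining $R$ is a neighbour of $u$. Define
\[
B=\{x\in\operatorname{int}A^+: N(x-u)<R\},\qquad
V=\{x\in B\cap A:\ (u,x]\text{ contains no obstacle}\}.
\]
The set $B$ is open and convex. A \emph{cap} is the part of $B$ on or beyond a chord of $B$.

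\begin{lemma}\label{lem:cell}
The set $V$ is obtained from $B$ by removing pairwise disjoint caps, whose chords lie on constraints and contain no vertex. In particular, $V$ is convex and $B\cap\overline V$ contains no vertex. Moreover:
\begin{enumerate}
\item[(a)] if $x\in A$, $N(x-u)\le R$, and no constraint properly crosses $ux$, then $x\in\overline V$;
\item[(b)] if $st$ meets $B\cap\overline V$, then $st\cap B$ is a chord of $B$ contained in $\overline V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a ray from $u$ in the interior of $A$ first meets an obstacle at $p\in B$. By the choice of $R$, the point $p$ is not a vertex, so it is interior to a constraint $e$. Slide $p$ along $e$, in either direction, while it stays in $B$. It cannot leave $A$, since constraints do not cross. If $p$ reached an end of $e$, or if $up$ became obstructed, the first such event would reveal a visible vertex of $A$ with $N$-value less than $R$. Hence $e\cap B$ is a chord, all of which borders $V$.

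A constraint that bounds $A$ ends at a visible vertex of $A$. So if it meets $B$, it also contains a chord. The set $V$ is the part of $B$ strictly on the near side of all these chords. The chords are disjoint and each borders $V$, so their caps are disjoint.

In (a), no chord separates $x$ from $V$. In (b), either $st$ is one of the constraints above, or it meets none of the chords and cannot end in $V$.
\end{proof}

\section{Upper Bounds}
We first route in the presence of constraints with no limit on the header, and then make the header small. After that, we turn to the two families with an even number of cones.

\subsection{Routing with Constraints}\label{sec:tether}
A \emph{tether} of a vertex $u$ is a polygonal path from $u$ to $t$ whose only obstacles are $u$ and a final piece contained in $st$. This piece is just $t$, unless $st$ is a constraint. Initially, the tether is $st$. The \emph{shadow} of a subcone $K$ of $u$ is $\{x\in K:N(x-u)\ge N(v_K-u)\}$. It is empty if $v_K$ does not exist.

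At a vertex $u$ with tether $\gamma$, the algorithm moves to $t$ if $t$ is a neighbour. Otherwise it does the following.
\begin{enumerate}
\item Find the first point $x$ of $\gamma$ that lies in a shadow, say that of $K$. Let $v=v_K$.
\item Let $x'$ be the point of $ux$ with $N(x'-u)=N(v-u)$.
\item Move to $v$. The new tether goes from $v$ to $x'$ to $x$, and then follows $\gamma$.
\end{enumerate}

\begin{theorem}\label{thm:tether}
Let $m\ge7$ and let $G$ be admissible. On the constrained $\theta_m$-graph, this algorithm reaches $t$ along a route of length at most $G(t-s)$. In particular, its ratio is at most $1/(1-\sigma)$.
\end{theorem}
\begin{proof}
We first show that $x$ exists and that the new path is a tether. In the first step, $x=x'$ lies on $st$ before $t$. In later steps, we claim that the open segment $uy$ contains no obstacle for any point $y$ of $\gamma$ up to and including the first point in a shadow (or $t$, if there is no such point).

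This holds for $y$ close to $u$, and it is an open condition along $\gamma$. Suppose that it first fails at $y$. A constraint properly crossing $uy$ would also cross $uy'$ for slightly earlier points $y'$. Hence the open segment $uy$ contains a vertex that sees $u$. This vertex is not on a cone boundary, and it belongs to both subcones if it is on a subcone boundary. Thus a whole neighbourhood of $y$ is covered by shadows, and so is an earlier point of $\gamma$. This proves the claim.

If no point before $t$ were in a shadow, the claim would show that $t$ is visible and is closest in the subcone from which $\gamma$ arrives. Then $t$ would be a neighbour. So $x$ exists and differs from $t$.

Apply Lemma~\ref{lem:cell} with $A=K$. Both $v$ and $x'$ lie in $\overline V$, so the interior of triangle $uvx'$ contains no obstacle. The open segment $vx'$ contains no vertex, by general position, and a constraint meeting it would enter the triangle. Hence the new path is a tether.

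The part of $\gamma$ up to $x$ has $G$-length at least
\[
G(x-u)=G(x'-u)+G(x-x')\ge|uv|+G(x'-v)+G(x-x').
\]
So the $G$-length of the tether drops by at least $|uv|$. In particular, the message never returns to $s$. Since $P$ is finite, it eventually reaches a neighbour $u$ of $t$. The last edge has length at most $G(t-u)$, which is at most the $G$-length of the remaining tether.
\end{proof}

\subsection{Routing with a Small Header}\label{sec:header}
The tether may have many corners, and rounding them could push it across an obstacle. We therefore keep each of its points at a distance from the obstacles proportional to its distance from the message.

\begin{theorem}\label{thm:header}
Let $m\ge7$, let $G$ be admissible, and let $\varepsilon>0$. There is a 1-local algorithm on the constrained $\theta_m$-graph whose route has length at most $G(t-s)+\varepsilon|st|$. Its header consists of one vertex and $O(1+\log\Delta)$ bits, where the constant depends on $m$, $\varepsilon$, and the Lipschitz constant of $G$.
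\end{theorem}

For $b$-bit integer coordinates, the header has $O(b)$ bits. For polynomial spread, it is $O(1)$ units of memory in the model of~\cite{BFRV17}.

Fix a sufficiently small $\delta>0$, and a finite set $\mathcal D$ of directions with gaps of at most $\delta/10$. Until we count bits, hidden constants do not depend on $\delta$. We write $D(y,r)$ for an open disk.

Let $\gamma=a_0a_1\dots a_d$ be the tether of $u=a_0$, and let $\ell(y)$ be the length of $\gamma$ from $u$ to $y$. The \emph{clearance} $\cl(y)$ of a point $y\notin st$ is the infimum length of a curve from $y$ to an obstacle that avoids the open segment $st$. It is 1-Lipschitz along curves that avoid $st$. After the first step we maintain the following.

\begin{quote}
\textbf{Invariant.} The \emph{junction} $a_{d-1}$ lies on $st$. Every point $y$ of $\gamma$ before the junction satisfies $y\notin st$ and $\cl(y)\ge\delta^2\ell(y)$.
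\end{quote}

One way to certify the invariant will be used twice. Suppose that a triangle with apex $p$ and base on $st$ has no obstacle in its interior. Consider a segment from $p$ to the base that makes an angle of at least $\delta/10$ with both other sides. A curve avoiding $st$ can leave the triangle only through those sides. Hence every point $z$ in the interior of the segment satisfies
\begin{equation}\label{eq:tri}
\cl(z)\ge|pz|\sin(\delta/10)\ge\delta^2|pz|.
\end{equation}

\paragraph{The probe.}
Let $\varphi$ be the direction from $u$ to $a_1$. Let $A^+$ be the union of the one or two cones that contain a direction within $3\delta$ of $\varphi$. Let $A$ be the wedge containing $\varphi$; if $u=s$ and $st\in S$, take either one. Define $R$, $B$, and $V$ as for Lemma~\ref{lem:cell}, and let $v$ be the neighbour attaining $R$, if $R$ is finite. If $u\ne s$ and $st$ meets $B\cap\overline V$, let $V_0$ be the part of $V$ on the side of $st$ containing $u$. Otherwise let $V_0=V$. Then $V_0$ is also $B$ with disjoint caps removed, whose chords lie on constraints or on $st$.

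The \emph{probe} follows $\gamma$ from $u$ and stops at the first point $x$ at which
\begin{enumerate}
\item[(a)] $N(x-u)=(1-\delta)R$, or
\item[(b)] the direction of $ux$ differs from $\varphi$ by $2\delta$, or
\item[(c)] $x=a_2$.
\end{enumerate}
Ties are resolved in this order. The probe stays in $B$ and crosses neither a constraint nor $st$. Thus it lies in $\overline{V_0}$, and it cannot reach the vertex $t$. Every point $y\ne u$ on it satisfies
\begin{equation}\label{eq:disk}
D(y,\delta|uy|/2)\subseteq B.
\end{equation}

\begin{lemma}\label{lem:clear}
Let $p\in\overline{V_0}$ and $y\in V_0$, with $D(y,r)\subseteq B$ and $\cl(y)\ge r$. Then $\cl(p+\lambda(y-p))\ge\lambda r$ for $0<\lambda\le1$.
\end{lemma}
\begin{proof}
Let $z=p+\lambda(y-p)$. By convexity, $z\in V_0$ and $D(z,\lambda r)\subseteq B$. If $\cl(z)<\lambda r$, this disk contains a point $q$ on the chord of a cap cut off by a constraint other than $st$. The point $q'=p+(q-p)/\lambda$ lies in $D(y,r)$ and in the same cap. A segment in $B$ that enters a cap stays in it, and the caps are disjoint. So $yq'$ reaches that constraint without meeting $st$, contradicting $\cl(y)\ge r$.
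\end{proof}

\paragraph{Rounding.}
Let $y\ne u$ be a point of the probe before the junction, and let $a$ be the next corner of $\gamma$ after $y$. Let $\eta$ be the power of two in $(\delta^6|uy|/2,\ \delta^6|uy|]$. Choose $\tilde y\in\eta\mathbb Z^2$ within distance $\mu=3\eta$ of $y$, in a half-disk facing away from the line through $st$. Then $y\tilde y$ avoids $st$. The operation $\mathrm{cut}(p,y)$ replaces the part of $\gamma$ up to $a$ by the path $p\,\tilde y\,a$.

\begin{lemma}\label{lem:cut}
Let $g=\delta^2|uy|/3$. Suppose that $p\in\overline{V_0}$ is a vertex with $|py|\le|uy|$ and $|py|+g\le\ell(y)$. Then $\mathrm{cut}(p,y)$ yields a tether of $p$ that satisfies the invariant. The value of $\ell$ at every later corner drops by at least $g-2\mu$.
\end{lemma}
\begin{proof}
The last statement follows from the triangle inequality. It also shows that the invariant is preserved beyond $a$.

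Let $r=\delta^2(|py|+g)-\mu$. We have $\tilde y\in V_0$ and $\cl(\tilde y)\ge r\ge\delta^2|p\tilde y|$. Also $D(\tilde y,r)\subseteq B$, by~\eqref{eq:disk}. Lemma~\ref{lem:clear} gives the invariant on $p\tilde y$.

The segment $st$ meets $ya$ and $y\tilde y$ at most in $a$. If it met triangle $y\tilde ya$ elsewhere, it would have an endpoint in that triangle. Some point of $ya$ would then have clearance at most $\mu$, which the invariant excludes. Hence every point $\tilde z\ne a$ of $\tilde ya$ is joined to a point $z$ of $ya$ by a segment parallel to $y\tilde y$, of length at most $\mu$, that avoids $st$. So $\cl(\tilde z)\ge\delta^2\ell(z)-\mu$. The new value of $\ell(\tilde z)$ is at most $\ell(z)-g+2\mu$. Since $\mu\le\delta^2(g-2\mu)$, the invariant holds on $\tilde ya$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:header}]
If $t$ is a neighbour of $u$, the message moves there. Otherwise we run the probe and act according to why it stopped, repeating this until the message moves. At $u=s$, only Case (a) occurs.

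\textbf{Case (a):} The message moves to $v$. The direction of $ux$ is within $5\delta$ of the cone containing $v$, so $x$ is within $O(\delta|uv|)$ of the wall of $T_{uv}$. By~\eqref{eq:adm}, applied to $G$ and to $G_0$,
\begin{equation}\label{eq:move}
G(x-v)\le G(x-u)-(1-O(\delta))|uv|,\qquad |vx|\le|ux|-\Omega(|uv|).
\end{equation}
By Lemma~\ref{lem:cell}(a), $v\in\overline V$. If $vx$ does not meet $st$, then $v\in\overline{V_0}$ and we perform $\mathrm{cut}(v,x)$. Lemma~\ref{lem:cut} applies by~\eqref{eq:move}.

Otherwise, let $vx$ meet $st$ at $y$. By~\eqref{eq:disk} and convexity, $D(y,\delta|vy|/2)\subseteq B$. By Lemma~\ref{lem:cell}(b), $st\cap B$ is a chord in $\overline V$. Let $y'$ be an end of this chord with $\angle vyy'\le\pi/2$. Since $y'\notin B$, it lies outside the open convex hull of $v$ and the disk. Hence $\angle yvy'\ge\arctan(\delta/2)\ge\delta/3$. Choose a ray from $v$ into triangle $vyy'$, with direction in $\mathcal D$, whose angle with $vy$ is in $[\delta/10,\delta/5]$. Let it meet $st$ at $j$. The new tether is $v\,j\,t$. The triangle lies in $\overline V$, so the invariant follows from~\eqref{eq:tri}. The point $j$ is within $\delta|vy|$ of the segment $vy$. Hence the new $G$-length is at most $G(x-v)+G(t-x)+O(\delta|uv|)$, and likewise for the Euclidean length.

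In both subcases, the $G$-length drops by at least $(1-O(\delta))|uv|$ and the Euclidean length drops by $\Omega(|uv|)$. In particular, the message never returns to $s$.

\textbf{Case (b):} The point $x$ lies on $a_1a_2$ and $\angle a_1ux=2\delta$. If $a_1$ is the junction, then triangle $ua_1x$ lies in $\overline V$. We move the junction along $a_1x$ to a point whose direction from $u$ is in $\mathcal D$ and differs from $\varphi$ by an angle in $[\delta/2,\delta]$. The invariant follows from~\eqref{eq:tri}, and neither length increases.

Otherwise, let $y\in a_1x$ satisfy $\angle a_1uy=\delta$. The turning angle $\omega$ of $\gamma$ at $a_1$ is at least $2\delta$. By the sine law,
\[
\frac{\ell(y)-|uy|}{|uy|}
=\frac{\sin(\omega-\delta)+\sin\delta-\sin\omega}{\sin\omega}
=\frac{2\sin\frac{\omega-\delta}{2}\sin\frac{\delta}{2}}{\cos\frac{\omega}{2}}
\ge\frac{\delta^2}{3}.
\]
So we may perform $\mathrm{cut}(u,y)$. The Euclidean length drops by at least $\delta^2|uy|/4$, and the $G$-length grows by $O(\delta^6|uy|)$ at most.

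\textbf{Case (c):} The probe does not reach $t$, so $a_1$ is not the junction. We delete $a_1$, which increases neither length. The invariant on $ua_2$ follows from Lemma~\ref{lem:clear} with $p=u$, $y=a_2$, and $r=\delta^2|ua_2|$. If $a_2$ is the junction, apply the lemma to points of $a_1a_2$ tending to $a_2$.

\textbf{Length of the route:} Case (b) reduces $\angle a_1ua_2$ by at least $\delta/3$, and Case (c) reduces $d$. So the message leaves each vertex after finitely many iterations. The Euclidean length of the tether never increases, and each move reduces it by $\Omega(|uv|)$. Hence the message reaches $t$. The total growth of the $G$-length in Case (b) is $O(\delta^4|st|)$. The route therefore has length at most $(1+O(\delta))G(t-s)$, which is within the stated bound for small $\delta$.

\textbf{Size of the header:} From here on, constants depend on $\delta$. The junction is determined by one vertex and a direction in $\mathcal D$. Each corner $a_i$ with $1\le i\le d-2$ was created by a cut, and lies on a grid of some spacing $\eta_i$. At that time $\ell(a_i)=O(\eta_i)$, and $\ell(a_i)$ never increases. Each corner $a_j$ with $j<i$ was created later, by a cut that reduced $\ell(a_i)$ by at least $\eta_j$. Hence
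\begin{equation}\label{eq:scales}
\eta_1+\dots+\eta_{i-1}=O(\eta_i).
\end{equation}

Measure lengths in units of the smallest distance in $P$. The header is transmitted only in Case (a). At that moment, either there are no such corners or $\eta_1=\Omega(1)$. By~\eqref{eq:scales}, all $\eta_i$ are then $\Omega(1)$, and they are all $O(|st|)=O(\Delta)$. Their partial sums grow geometrically, so there are $O(1+\log\Delta)$ corners.

Also by~\eqref{eq:scales}, the exponent of $\eta_i$ decreases by $O(1)$ at most from one corner to the next. So the differences of consecutive exponents, starting from that of $|st|$, take $O(1+\log\Delta)$ bits in unary. Finally, $a_i$ is a point of $\eta_i\mathbb Z^2$ within distance $O(\eta_i)$ of the receiving vertex. It is thus specified by $O(1)$ further bits.
\end{proof}

Both algorithms use only the edges $uv_K$ chosen by the current vertex. They also work, with $G=G_0$, on constrained Yao-graphs with $m\ge7$ and distinct distances. There $N$ is the Euclidean norm, walls are circular arcs, and Lemma~\ref{lem:step} becomes $|vx|\le\sigma|v|$. The rest of the proofs is unchanged.

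\subsection{Upper Bound on the Constrained $\theta_{(4k+4)}$-Graph}\label{sec:four}
A better admissible function improves the ratio without changing the algorithms.

\begin{theorem}\label{thm:four}
On the constrained \graph{4}, the algorithms of Theorems~\ref{thm:tether} and~\ref{thm:header} have ratio at most $1+\theta+\theta^2/2+O(\theta^3)$, the latter for sufficiently small $\varepsilon$.
\end{theorem}
\begin{proof}
We may assume that $\theta$ is small. Let $h=\theta/2$. Rotate so that the cone boundary nearest to the direction of $t-s$ points upward. All four half-axes are then cone boundaries, and $t-s$ is a positive multiple of $(\lambda,1)$ with $|\lambda|\le\tan h$. For constants $L$ and $L'$ chosen below, let $c=1+L\theta^2$ and $\rho=1+\theta+\theta^2/2+L'\theta^3$, and define
\[
G(x_1,x_2)=\max\bigl\{\,c\,|x_1-\lambda x_2|+\rho x_2,\ \ (c+\theta)|x_1|-(1+2\theta)x_2\,\bigr\}.
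\]
This function is convex and $G(t-s)\le\rho|st|$. It remains to verify~\eqref{eq:adm}. We assume that $L\theta\le1$ and $L'\theta\le1$, so hidden constants do not depend on $L$ or $L'$. Note that
\[
|x_1|+|x_2|\le G(x)\le|x_1|+|x_2|+O(\theta|x|).
\]

Scale so that the wall containing $v$ and $x$ has its ends on the unit circle. Then $|v|\le1$ and $|x|\ge1-O(\theta^2)$. Write $x-v=\mu w$ with $|w|=1$ and $0\le\mu\le\sigma\le\theta$. We show that $G(x)\ge1+\mu G(w)$.

If the cone makes an angle of at least $2\theta$ with both axes, then $G(x)\ge1+2\theta-O(\theta^2)$ and $G(w)\le\sqrt2+O(\theta)$, which suffices. Otherwise the cone is within $2\theta$ of a half-axis, and $\mu G(w)\le\mu+O(\theta^2)$. We distinguish three cases.

\textbf{Case (a):} The half-axis points down. Then $G(x)\ge1+2\theta-O(\theta^2)$, which suffices.

\textbf{Case (b):} The half-axis is horizontal. Let $\psi$ be the signed angle of $x$ above it. The two terms of $G$ give $G(x)\ge c+h+|\psi-h|-O(\theta^2)$. In the cone $0\le\psi\le\theta$ we have $\mu\le h+|\psi-h|+O(\theta^3)$. The same holds in the other cones, since there $|\psi-h|\ge h$. So it suffices to take $L$ large.

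\textbf{Case (c):} The half-axis points up. Let $\psi\ge0$ be its angle with $x$. Then
\[
G(x)\ge1+\theta+\max\{0,\psi-h\}-O(\theta^2)\ge1+\psi+h-O(\theta^2).
\]
This suffices if $\mu\le\psi+O(\theta^3)$. The only remaining situation is that the cone borders the axis and $x$ lies between $v$ and $(0,1)$. Then $w=(\pm\cos h,\sin h)$, so $1\le G(w)\le1+h+(L+O(1))\theta^2$. Let $\nu$ be the distance from $x$ to $(0,1)$. We have $G(x)\ge\rho(1-\nu\sin h)\ge\rho-\nu$. Since $\mu\le\theta-\nu$, we also have $1+\mu G(w)\le1+\theta G(w)-\nu$. So it suffices to take $L'$ large compared with $L$.
\end{proof}

\subsection{Upper Bound on the $\theta_{(4k+2)}$-Graph}\label{sec:two}
In this section there are no constraints, and we also use edges chosen by their other endpoint.

\begin{theorem}\label{thm:two}
There is a 1-local algorithm on the \graph{2} with ratio at most $1+\sigma+O(\theta^3)$, whose header holds a constant number of points.
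\end{theorem}

We may again assume that $\theta$ is small. Rotate so that some cone is bisected by the upward vertical, and write $x_p$ and $y_p$ for the coordinates of a point $p$. Let $e_j=(\cos j\theta,\sin j\theta)$. Since $k\theta=\pi/2-\theta/2$, these are the directions of the cone boundaries. Let $K_j$ be the cone between $e_j$ and $e_{j+1}$. The upward cone is $K_k$, and the walls in $K_j$ are parallel to $e_{j+k+1}$. The main work is the following lemma.

\begin{lemma}\label{lem:floor}
Suppose that $t$ lies in cone $K_k$ of $u$, that $v$ is the closest vertex in that cone, and that $t$ lies in cone $K_0$ of $v$. A 1-local algorithm with a constant number of points in its header can route from $v$ to $t$ along a path of length at most $(x_t-x_v)+(1+O(\theta))(y_t-y_v)$.
\end{lemma}
\begin{proof}
Let $Q$ be the closed translate of $K_k$ whose left side contains $v$ and whose right side contains $t$. It lies in cone $K_k$ of $u$, so no vertex of $Q$ is lower than $v$. A point is \emph{ahead} of $z$ if it lies to the right of the line through $z$ parallel to $e_{k+1}$. Such points lie in the cones $K_{-k},\dots,K_k$ of $z$. A vertex $z\in Q$ is \emph{grounded} if $t$ is ahead of $z$, and no vertex of $Q$ is both ahead of and lower than $z$. The vertex $v$ is grounded.

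The algorithm works in rounds, each starting at a grounded vertex $z$. Every step goes to a vertex ahead of the current one, until a final phase of $\theta$-routing. So the algorithm terminates. It suffices to show that a round from $z$ to $z'$ has length at most
\begin{equation}\label{eq:round}
(x_{z'}-x_z)+(1+O(\theta))(y_{z'}-y_z).
\end{equation}

Call a cone of the current vertex \emph{live} if it has a closest vertex and the corresponding wall meets $Q$. Since $Q$ is convex, every cone of a vertex of $Q$ that contains another vertex of $Q$ is live.

\textbf{Starting a round:} Let $p$ be the lowest vertex of $Q$ ahead of $z$, so $y_z<y_p\le y_t$. If $p$ lies in cone $K_0$ of $z$, then $pz$ is an edge. Indeed, the interior of $T_{pz}$ lies in $Q$, ahead of $z$, and below $p$, so it is empty.

Let $y^*$ be the minimum of the heights of the neighbours of $z$ in $Q$ and cone $K_0$, and of the lower ends of the walls of the live cones among $K_1,\dots,K_k$. Whichever cone contains $p$, we have $y^*\le y_p$. If $y^*$ is attained by a neighbour in $K_0$, that neighbour is $p$, and we move there. The vertex $p$ is grounded or equal to $t$, and~\eqref{eq:round} holds.

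Otherwise $y^*$ is attained by a cone $K_j$ with $1\le j\le k$, and we move to its closest vertex. Measure heights from $z$ and put $H=y^*-y_z$. If the new vertex has height $H'$, then
\[
H\le H'\le H\,\frac{\sin((j+1)\theta)}{\sin(j\theta)}\le(1+1/j)H.
\]
The edge is longer than its horizontal displacement by at most $H'\tau_j$, where $\tau_j=\tan((j+1)\theta/2)$. We have $\tau_j/j=O(\theta)$. Also $1/j+\tau_j\le1+O(\theta)$, since this function of $j$ is convex and the bound holds for $j=1$ and $j=k$. Hence
\begin{equation}\label{eq:rise}
H'(1+\tau_j)\le(2+O(\theta))H.
\end{equation}

\textbf{Descending:} While the current vertex $z'$ is in $Q$ and has $t$ ahead of it, we look for a live cone $K_{-i}$, with $1\le i\le k$, whose closest vertex has $y$-coordinate at least $y^*$. If there is one, we move to that vertex.

If there is none, we claim that $z'$ is grounded, and the round ends. Suppose that cone $K_{-i}$ of $z'$ contains a vertex $q\in Q$. Then the cone is live, and $y_q\ge y^*$. If its closest vertex lies in $Q$, that vertex also has $y$-coordinate at least $y^*$. Otherwise it lies beyond the right side of $Q$. The wall is parallel to $e_{k+1-i}$, so it can leave $Q$ through that side only when going up. The closest vertex is then higher than the point where $z'q$ meets the wall, and so higher than $q$. In both cases a move is available, which proves the claim.

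Every descending edge goes right and down. So, by~\eqref{eq:rise}, reaching a vertex $z'$ of height $H''\in[H,2H]$ costs at most
\begin{equation}\label{eq:descent}
(x_{z'}-x_z)+H'\tau_j+(H'-H'')\le(x_{z'}-x_z)+(2+O(\theta))H-H''.
\end{equation}
This implies~\eqref{eq:round}.

\textbf{Finishing:} If $z'\notin Q$ or $t$ is not ahead of $z'$, we finish by $\theta$-routing. Let $H_t=y_t-y_z\ge H$. We claim that $|x_{z'}-x_t|=O(\theta H_t)$.

If $z'\in Q$, then $z'$ lies between the lines through $t$ parallel to $e_k$ and $e_{k+1}$, and the claim follows. Otherwise $z'$ lies on a wall that crosses the right side of $Q$. Let $r$ be the distance from the previous vertex to the ends of this wall. If the cone is $K_j$, then $r\sin(j\theta)=H$. If it is $K_{-i}$, then $i\ge2$, and $r\sin((i-1)\theta)=O(H)$ because the last edge descends by at most $H$. The horizontal extent of the wall is $\sigma r\sin((j+\frac12)\theta)$ or $\sigma r\sin((i-\frac12)\theta)$, respectively. In both cases this is $O(\theta H)$, and the length $\sigma r$ of the wall is $O(H)$. The right side of $Q$ passes through $t$ at angle $\theta/2$ to the vertical, so the claim follows.

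Thus $\theta$-routing costs at most $|z't|/(1-\sigma)\le|H''-H_t|+O(\theta H_t)$. Since $H\le H''$ and $H\le H_t$, we have $2H-H''+|H''-H_t|\le H_t$. Together with~\eqref{eq:descent}, this gives~\eqref{eq:round} for the round that ends at $t$.

The header holds $v$, the height $y^*$, and the current phase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $F(u)$ be the maximum of $|ua|+|at|$ over the two ends $a$ of the wall of $T_{ut}$. Then $|ut|\le F(u)\le(1+\sigma)|ut|$.

Consider a step of $\theta$-routing from $u$ to $v\ne t$. Rotate and reflect so that $t$ lies in cone $K_k$ of $u$ and $x_v<x_t$. Then $t$ lies in a cone $K_j$ of $v$ with $0\le j\le k$. Let $a''$ be the point at the height of $t$ on the ray from $v$ in direction $e_{k+1}$. The triangle inequality gives
\[
|uv|+|va''|+|a''t|\le F(u).
\]
If $j=k$, then $F(v)=|va''|+|a''t|$. If $1\le j\le k-1$, then $F(v)\le|va''|+|a''t|$ by~\cite[Lemma~3]{BCMRV}. In these cases $|uv|+F(v)\le F(u)$, and we continue.

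The first time that $j=0$, we record the rotation and reflection and switch to Lemma~\ref{lem:floor}. We have $(x_t-x_v)+(y_t-y_v)\le|va''|+|a''t|$. Moreover, $y_t-y_v=O(\theta|vt|)=O(\theta^2|ut|)$. So the route from $u$ has length at most $F(u)+O(\theta^3|ut|)$. Since $|ut|\le F(u)\le F(s)$, the whole route has length at most $(1+O(\theta^3))F(s)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
The constructions in this section use no constraints, so the bounds hold in both settings.

\subsection{Lower Bound for All Local Algorithms}
\begin{theorem}\label{thm:lower}
For $m\ge7$, every deterministic 1-local algorithm on the $\theta_m$-graph has ratio at least $1+\sigma$, regardless of the size of its header.
\end{theorem}
\begin{proof}
Let $\tau=\tan(\theta/2)$. The worst-case spanning ratio is $1+\sigma$ for $m=4k+2$, and at least $1+2\tau+2\tau^2$ for $m=4k+4$~\cite{BCMRV}. So we may assume that $m$ is odd.

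Rotate so that the upward vertical is a cone boundary. The downward vertical is then a bisector. For small $\epsilon>0$, place
\[
s=(0,0),\quad t=(0,1),\quad a=(-\tau+\epsilon,\ \epsilon^2+\epsilon^4/2),\quad b=(\tau-\epsilon,\ \epsilon^2).
\]
We add four \emph{upper} vertices:
\begin{itemize}
\item $v_\pm$ near $(\pm\sin\theta,\cos\theta)$, one in each of the two cones of $s$ bordering the upward vertical, with $N(v_\pm)<N(t)$;
\item $a'$ near $(-\tau,1+\tau^2)$ and $b'$ near $(\tau,1+\tau^2)$, in the interiors of $T_{at}$ and $T_{bt}$, respectively.
\end{itemize}
These positions are corners of the triangles concerned, so the vertices can be placed within $O(\epsilon)$ of them. This is the first instance. The second instance has the additional vertex $b_2=(1+\epsilon^2)b$, and we choose $b'$ in the interior of $T_{b_2t}$ as well. We perturb the points by a much smaller amount to obtain general position.

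In both instances, the neighbours of $s$ are exactly $a$, $b$, $v_-$, and $v_+$. Indeed, these are the vertices chosen by $s$. The downward cones of $t$, $a'$, and $b'$ contain $s$, but each also contains $a$ or $b$, which are higher. The vertex $b$ lies between $b_2$ and $s$. So the algorithm takes the same first edge in both instances.

None of $s,a,b,b_2$ chooses $t$, because of the upper vertices. All of them lie in the downward cone of $t$, where $t$ chooses the highest. So the only one of them adjacent to $t$ is $a$ in the first instance, and $b_2$ in the second.

Let $\epsilon\to0$. If the first edge goes to $v_\pm$, the route has length at least $1+\sigma$. If it goes to $b$, we use the first instance, and if it goes to $a$, we use the second. The route then enters $t$ from the opposite lower corner, from $a'$ or $b'$, or from $v_\pm$. Its length is at least
\[
1+3\tau,\qquad \tau+(1+\tau^2)+\tau,\qquad\text{or}\qquad \tau+\cos\theta+\sigma,
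\]
respectively. Each of these is at least $1+\sigma$, since $2\tau\ge\sigma$ and $\tau\ge2\sin^2(\theta/2)=1-\cos\theta$.
\end{proof}

\subsection{Lower Bound for $\theta$-Routing on the $\theta_{(4k+2)}$-Graph}
\begin{theorem}\label{thm:greedy}
For $k\ge2$, the ratio of $\theta$-routing on the \graph{2} is at least $1+\sigma+\sigma^2$.
\end{theorem}
\begin{proof}
We extend the route as in the constructions of~\cite{BCMRV}, using the notation of Section~\ref{sec:two}. Place $t$ near the right boundary of cone $K_k$ of $s$, with $|st|=1$. Place $v_1$ just inside the upper left corner of $T_{st}$, so that $t$ lies in cone $K_0$ of $v_1$. Place $v_2$ just inside the upper corner of $T_{v_1t}$; it is higher than $t$.

Two more vertices prevent direct edges to $t$. One is just inside the lower right corner of $T_{ts}$. The other is vertically above $v_1$ and lower than $t$, so it lies in $T_{tv_1}$. After a perturbation into general position, $\theta$-routing visits $s$, $v_1$, and $v_2$ in this order. The lengths $|sv_1|$, $|v_1v_2|$, and $|v_2t|$ tend to $1$, $\sigma$, and $\sigma^2$.
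\end{proof}

\section{Comparison}
Let $r_m$ and $r_m^{\mathrm c}$ be the infimum of the ratios of deterministic 1-local algorithms on the $\theta_m$-graph and on the constrained $\theta_m$-graph, respectively. Clearly $r_m\le r_m^{\mathrm c}$. Since $\sigma=\theta-O(\theta^3)$, the theorems above and the bound $r_{4k+4}\ge1+2\tan(\theta/2)+2\tan^2(\theta/2)$ of~\cite{BCMRV} give the following.

\begin{corollary}
For all $m\ge7$,
\[
1+\sigma\le r_m\le r_m^{\mathrm c}\le\frac1{1-\sigma}.
\]
In particular, both quantities are $1+\theta+O(\theta^2)$. For $m=4k+4$, both are $1+\theta+\theta^2/2+O(\theta^3)$. For $m=4k+2$, we have $r_m=1+\theta+O(\theta^3)$.
\end{corollary}

Thus $\theta$-routing is optimal to first order for every $m$. By Theorems~\ref{thm:two} and~\ref{thm:greedy}, it is not optimal on the \graph{2} for large $k$.

For odd $m$, the spanning ratio is at most $\cos(\theta/4)/(\cos(\theta/2)-\sin(3\theta/4))$~\cite{BCMRV}, which is $1+3\theta/4+O(\theta^2)$. Odd values of $m$ therefore give better shortest paths than nearby even values. Theorem~\ref{thm:lower} shows that no deterministic 1-local algorithm can realize this advantage in the worst case.

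\section{Conclusion}
We showed that every constrained $\theta$-graph with at least seven cones supports competitive 1-local routing between visible vertices with a small header. We also determined the optimal ratio to first order for all $m$, and to second order for even $m$ without constraints and for $m=4k+4$ with constraints.

The second-order term remains open for odd $m$, and for $m=4k+2$ with constraints. We do not know whether the dependence of the header on the spread can be removed. Finally, our results concern routing, and they do not close the gaps between the bounds of~\cite{BCMRV} on the spanning ratio.

\end{document}
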